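\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp smooth uncertainty principles]{Sharp smooth uncertainty principles for block-radial functions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le q<2$, we find the sharp exponential constants in the $L^q$ Wigderson-Wigderson, smooth support and Hirschman-Beckner uncertainty principles on $\R^d$, for functions that depend arbitrarily on $o(d)$ coordinates and block radii. The last two constants coincide, and they run from $e/2$ at $q=2$ to $2e/\pi$ at $q=1$. It follows that the ball has the smallest Cohn-Elkies exponent among symmetric convex bodies of this type. We also give a partial answer, in high dimensions, to a problem of Huang, Liu and Wu.
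\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform on $\R^d$ obeys stronger uncertainty principles than its finite counterparts. On a finite abelian group, the Donoho-Stark inequality \cite{DS} and the entropic inequality are saturated by subgroups. On $\R^d$, Beckner's sharp form \cite{Bec} of Hirschman's inequality \cite{Hir} gains a factor $e/2$ in each dimension, and it is saturated by Gaussians.

A. Wigderson and Y. Wigderson \cite{WW} derived many uncertainty principles from inequalities between norms. Huang, Liu and Wu \cite{HLW} extended this approach to von Neumann bi-algebras and introduced $L^q$ smooth supports. They also considered, for $d=1$ and $1<q<2$, the constant
\[
C_q(d)=\inf\left\{\frac{\|f\|_q\|\hat f\|_q}{\|f\|_2^2}:\ f \text{ a non-zero Schwartz function on }\R^d\right\}.
\]
They proved that it is positive and asked for its value. Related inequalities are studied in \cite{ZPV,Tang,DLP}. As we shall see, Gaussians do not give the answer in high dimensions.

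In 2026, OpenAI \cite{OAI} found the asymptotics of the sign uncertainty radii and of the Cohn-Elkies bound \cite{CE} for sphere packings; see also the account in \cite{Sal}. The lower bounds come from the Mellin transform of a radial function and harmonic measure on a strip. Edwin \cite{Edw} applied this method to the radial version of $C_1(d)$. Both works concern radial functions and the exponent $q=1$.

In this paper, we treat all exponents $1\le q<2$ and all functions of \emph{block rank} $o(d)$. These are the functions of $o(d)$ variables, each of which is a coordinate or the length of a block of coordinates. Put $\alpha=2/q-1$ and
\begin{align}
c_q&=\exp\left(\frac{\alpha}{2}\log\frac e2+\frac{\alpha}{2}\int_0^\infty\Big(1-\frac{\tanh \alpha t}{\alpha t}\Big)e^{-t}\,\frac{dt}{t}\right),\label{eq:cq}\\
\gamma_q&=2e\alpha\,\frac{\Gamma\big(\frac1{4\alpha}+\frac34\big)^2}{\Gamma\big(\frac1{4\alpha}+\frac14\big)^2}.\label{eq:gq}
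\end{align}
Write $\cS^q_\epsilon$ for the smooth support and $H_q(f)$ for the entropy of the density $|f|^q/\|f\|_q^q$. For functions of block rank $o(d)$ we prove
\begin{align*}
\|f\|_q\|\hat f\|_q&\ge (c_q-o(1))^d\,\|f\|_2^2,\\
\cS^q_\epsilon(f)\,\cS^q_\eta(\hat f)&\ge(\gamma_q-o(1))^d,\\
H_q(f)+H_q(\hat f)&\ge d\,(\log\gamma_q-o(1)),
\end{align*}
and we show that none of these constants can be increased. See Theorems \ref{thm:answer}, \ref{thm:support} and \ref{thm:entropy}. All three follow from one inequality between norms, Theorem \ref{thm:main}.

The use of the Mellin transform and of harmonic measure is taken from \cite{OAI,Edw}, and the constants $\gamma_1=2e/\pi$ and $c_1$ originate there. The new step is to apply Stein's interpolation \cite{Ste} to a windowed Mellin transform in many variables. The resulting estimate factors over the blocks, although the function does not, and it reaches the target exponents below $2$ that supports and entropies require. In particular it applies to sets of any shape in the radii. This extends the lower bound of \cite{OAI} for the Cohn-Elkies program from balls to all symmetric convex bodies of block rank $o(d)$, see Corollary \ref{cor:LP}.

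Our answer to the problem of Huang, Liu and Wu is partial. We do not compute $C_q(1)$, and we cannot remove the assumption on the block rank. For unrestricted functions we determine $\lim_d C_q(d)^{1/d}$ up to a factor $e^{\alpha^3/6}$.

In Section \ref{sec:prelim}, we introduce block rank and the Mellin transform, and we record the bounds that hold for all functions. In Section \ref{sec:main}, we prove the sharp uncertainty principles. In Section \ref{sec:answer}, we return to the constant $C_q(d)$. The constants are computed in Appendix \ref{app}.

\section{Block rank and the Mellin transform}\label{sec:prelim}

In this section, we define our class of functions and collect the standard facts that we need. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$.

\begin{notation}
Throughout, $1\le q<2$, $1/q+1/q'=1$ and $\alpha=2/q-1=1/q-1/q'$. The area of the unit sphere in $\R^m$ is $\omega_m$, so that
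\begin{equation}\label{eq:omega}
\log\omega_m=\frac m2\log\frac{2\pi e}{m}+O(\log m).
\end{equation}
For $0<\theta<1$, put
\[
P_\theta(y)=\frac{\sin\pi\theta}{2(\cosh\pi y+\cos\pi\theta)}.
\]
The harmonic measure of the strip $0<\re\zeta<1$ at the point $\theta$ has density $P_\theta$ on $\re\zeta=1$ and density $P_{1-\theta}$ on $\re\zeta=0$. In particular $\int P_\theta=\theta$.
\end{notation}

\begin{definition}
A function $f$ on $\R^d$ has \textbf{block rank at most $k$} if there is an orthogonal decomposition
\[
\R^d=\R^n\oplus\R^{m_1}\oplus\cdots\oplus\R^{m_l},\qquad n+l\le k,
\]
such that $f(x_0,x_1,\ldots,x_l)$ depends only on $x_0,|x_1|,\ldots,|x_l|$. The block rank of a set is that of its indicator function.
\end{definition}

The condition says that $f$ is invariant under $O(m_1)\times\cdots\times O(m_l)$, so it passes from $f$ to $\hat f$.

\begin{example}
Radial functions have block rank $1$, and every function has block rank at most $d$. If $B\subset\R^l$ is any unconditional convex body, then
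\[
\{(x_1,\ldots,x_l)\in(\R^m)^l:\ (|x_1|,\ldots,|x_l|)\in B\}
\]
is a convex body of block rank at most $d/m$.
\end{example}

Let $f$ be as in the definition, and write $\mathbf m=(m_1,\ldots,m_l)$ and $\omega=\prod_j\omega_{m_j}$. For $u\in\R^l$ and $z\in\mathbb C^l$, define
\[
F_f(u,x_0)=e^{\mathbf m\cdot u/2}f(x)\quad\text{where }|x_j|=e^{u_j},\qquad
M_f(z,x_0)=\int_{\R^l}F_f(u,x_0)e^{z\cdot u}\,du.
\]
If $f$ is a Schwartz function, the integral converges absolutely when $\re z_j>-m_j/2$ for all $j$.

\begin{proposition}\label{prop:mellin}
For $1\le r<\infty$, put $\sigma(r)=(1/r-1/2)\mathbf m$. Then
\begin{equation}\label{eq:norm}
\|f\|_r=\omega^{1/r}\,\|F_f\,e^{\sigma(r)\cdot u}\|_{L^r(\R^l\times\R^n)}.
\end{equation}
If $f$ is a Schwartz function and $|\re z_j|<m_j/2$ for all $j$, then
\begin{equation}\label{eq:fe}
M_{\hat f}(z,\xi_0)=\prod_{j=1}^l G_{m_j}(z_j)\int_{\R^n}M_f(-z,x_0)e^{-2\pi i x_0\cdot\xi_0}\,dx_0,
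\end{equation}
where
\[
G_m(z)=\pi^{-z}\,\frac{\Gamma(m/4+z/2)}{\Gamma(m/4-z/2)}.
\]
\end{proposition}
\begin{proof}
The first identity is integration in polar coordinates. For the second, note that $M_f(z,x_0)=\omega^{-1}\int f\prod_j|x_j|^{z_j-m_j/2}\,dx_1\cdots dx_l$. On $\R^m$, the Fourier transform of the distribution $|x|^{z-m/2}$ is $G_m(z)|\xi|^{-z-m/2}$ for $|\re z|<m/2$, see Chapter IV of \cite{SW}. Apply this in each block.
\end{proof}

\begin{remark}\label{rem:reg}
Let $g_a(x)=e^{-\pi a|x|^2}$ and
\[
R_af=\tfrac12\big(g_a\cdot(\hat g_a*f)+\hat g_a*(g_af)\big).
\]
The operator $R_a$ maps $L^1+L^2$ into the Schwartz space, and it commutes with orthogonal maps and with the Fourier transform. As $a\to0$, it tends strongly to the identity on $L^1$ and on $L^2((1+|x|)^Ndx)$ for each $N\ge0$. We use it to pass between Schwartz functions and more general ones.
\end{remark}

The next definition contains the smooth support of \cite{HLW} for the algebra $L^\infty(\R^d)$.

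\begin{definition}
Let $f$ be a non-zero Schwartz function and $0<\epsilon<1$. The $(q,\epsilon)$ \textbf{smooth support} of $f$ is
\[
\cS^q_\epsilon(f)=\inf\Big\{\int_{\{f\ne0\}}h:\ 0\le h\le1,\ \|(1-h)f\|_q\le\epsilon\|f\|_q\Big\}.
\]
For $r\geq1$, the \textbf{$L^r$ entropy} of $f$ is $H_r(f)=-\int\rho\log\rho$, where $\rho=|f|^r/\|f\|_r^r$.
\end{definition}

Both quantities are controlled by ratios of norms.

\begin{lemma}\label{lem:holder}
Let $q<p\le2$ and $\nu=1/q-1/p$. Then
\[
\cS^q_\epsilon(f)\ge\Big((1-\epsilon)\frac{\|f\|_q}{\|f\|_p}\Big)^{1/\nu},\qquad
H_q(f)\ge\frac1\nu\log\frac{\|f\|_q}{\|f\|_p}\ge H_p(f).
\]
\end{lemma}
\begin{proof}
Let $h$ be admissible. We may assume that it vanishes where $f$ does. Since $h^{1/\nu}\le h$, H\"older's inequality gives
\[
(1-\epsilon)\|f\|_q\le\|hf\|_q\le\Big(\int h\Big)^{\nu}\|f\|_p.
\]
For a probability density $\rho$ and $t>0$, Jensen's inequality gives $\log\int\rho^t\ge(t-1)\int\rho\log\rho$. Use this with $\rho=|f|^q/\|f\|_q^q$ and $t=p/q$, and then with $\rho=|f|^p/\|f\|_p^p$ and $t=q/p$.
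\end{proof}

This yields the following bounds, which need no symmetry. The first is known in the language of R\'enyi entropies, see \cite{ZPV}.

\begin{proposition}\label{prop:basic}
For every non-zero Schwartz function $f$ on $\R^d$, we have
\begin{gather*}
\|f\|_q\|\hat f\|_q\ge(e/2)^{\alpha d/2}\|f\|_2^2,\qquad H_q(f)+H_q(\hat f)\ge d\log(e/2),\\
\cS^q_\epsilon(f)\,\cS^q_\eta(\hat f)\ge\big((1-\epsilon)(1-\eta)\big)^{2/\alpha}(e/2)^d.
\end{gather*}
\end{proposition}
\begin{proof}
Beckner's inequality \cite{Bec} states that $H_2(f)+H_2(\hat f)\ge d\log(e/2)$. Apply Lemma \ref{lem:holder} with $p=2$ to $f$ and to $\hat f$.
\end{proof}

\section{Sharp smooth uncertainty principles}\label{sec:main}

In this section, we prove the main inequality in \S\ref{subsec:WW} and show that it is sharp in \S\ref{subsec:ext}. We deduce the uncertainty principles for smooth supports in \S\ref{subsec:supp} and for entropies in \S\ref{subsec:ent}.

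Let $\varphi(w)=w\log w-w$ on the right half-plane. For $\beta>0$ and $0<\theta\le1/2$, define
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda(\beta,\theta)={}&\frac{\beta\theta}2\log\frac e2-\frac14\varphi(1+\beta-2\beta\theta)\\
&+\frac14\int_\R\re\varphi(1+\beta+2i\beta y)\,\big(P_\theta(y)+P_{1-\theta}(y)\big)\,dy.
\end{split}
\end{equation}
This function is continuous. We show in Appendix \ref{app} that, for $0<\alpha\le1$,
\begin{gather}
\Lambda(\alpha,\theta)=\frac{\alpha\theta}2\log\frac e2+\int_\R L(y)P_\theta(y)\,dy,\quad
L(y)=\frac14\int_{1-\alpha}^{1+\alpha}\log|v+2i\alpha y|\,dv,\label{eq:L1}\\
2\Lambda(\alpha,\tfrac12)=\log c_q,\qquad
\lim_{(\beta,\theta)\to(\alpha,0)}\frac{2\Lambda(\beta,\theta)}{\beta\theta}=\log\gamma_q.\label{eq:L2}
\end{gather}

\subsection{The Wigderson-Wigderson uncertainty principle}\label{subsec:WW}

\begin{theorem}\label{thm:main}
Let $1\le q<p\le2$, and define $\theta\in(0,1/2]$ by $1/p=1/q-\alpha\theta$. For every $\delta>0$ there is $\kappa>0$ with the following property. For every $d$ and every Schwartz function $f$ on $\R^d$ of block rank at most $\kappa d$, we have
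\[
\|f\|_p\le e^{-(\Lambda(\alpha,\theta)-\delta)d}\,\|f\|_q^{1-\theta}\,\|\hat f\|_q^{\theta}.
\]
Applying this to $f$ and to $\hat f$ gives
\begin{equation}\label{eq:WW}
\|f\|_q\|\hat f\|_q\ge e^{2(\Lambda(\alpha,\theta)-\delta)d}\,\|f\|_p\|\hat f\|_p.
\end{equation}
\end{theorem}

We first estimate the contribution of one block. In this subsection, $C$ denotes constants that depend only on $p$ and $q$.

\begin{lemma}\label{lem:gamma}
Let $1<q<2$ and $s=\alpha m/2$.
\begin{enumerate}
\item For all $t,w\in\R$, we have
\[
|G_m(s+i(t+w))|^{-1}\le C\Big(\frac m{4\pi}\Big)^{-s}e^{-mL(t/2s)}\,e^{\pi|w|/4}.
\]
\item Put $L_\theta=L*P_\theta$ and
\[
K_m=\omega_m^{-\alpha\theta}\Big(\frac m{4\pi}\Big)^{-s\theta}\int_\R e^{-mL_\theta(t/2s)}\,dt.
\]
Then $\limsup_{m\to\infty}\frac1m\log K_m\le-\Lambda(\alpha,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\psi=\Gamma'/\Gamma$. In the classical formula
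\[
\psi(z)=\log z-\int_0^\infty\Big(\frac1{1-e^{-x}}-\frac1x\Big)e^{-zx}\,dx
\]
the bracket lies in $[0,1]$, so $|\psi(z)-\log z|\le1/\re z$. Therefore
\begin{align*}
\log|G_m(s+it)|&=-s\log\pi+\frac m4\int_{1-\alpha}^{1+\alpha}\re\psi\Big(\frac{mv}4+\frac{it}2\Big)\,dv\\
&\ge s\log\frac m{4\pi}+mL\Big(\frac t{2s}\Big)-\log\frac{1+\alpha}{1-\alpha}.
\end{align*}
Moreover,
\[
|L'(y)|\le\frac\alpha2\int_0^\infty\frac{2\alpha|y|}{v^2+4\alpha^2y^2}\,dv\le\frac{\pi\alpha}4.
\]
So $t\mapsto mL(t/2s)$ is Lipschitz with constant $\pi/4$, and (1) follows.

(2) The function $L$ is even and increasing in $|y|$. Hence $L-L(0)$ is a positive superposition of the indicators of the sets $\{|y|>r\}$. The function $P_\theta$ is even and decreasing in $|y|$, so among intervals of a given length it gives the most mass to the centered one. Thus $L_\theta(y)\ge L_\theta(0)$ for all $y$.

Each half-line carries half of the mass of $P_\theta$, so we also have
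\[
L_\theta(y)\ge\frac\theta2\big(L(0)+L(y)\big)\ge\frac{\alpha\theta}4\log|y|-C.
\]
Hence $e^{-m_*L_\theta}$ is integrable for $m_*=8/(\alpha\theta)$, and $\int e^{-mL_\theta}\le Ce^{-mL_\theta(0)}$ for $m\ge m_*$. By \eqref{eq:omega},
\[
\frac1m\log K_m\le-\frac{\alpha\theta}2\log\Big(\frac{2\pi e}m\cdot\frac m{4\pi}\Big)-L_\theta(0)+o(1).
\]
The right side is $-\Lambda(\alpha,\theta)+o(1)$ by \eqref{eq:L1}.
\end{proof}

The next proposition is the main step. It shows that these contributions multiply, whatever the dependence of $f$ on the radii and on $x_0$.

\begin{proposition}\label{prop:product}
Let $1<q<p\le2$. If the Schwartz function $f$ depends only on $x_0,|x_1|,\ldots,|x_l|$, then
\[
\|f\|_p\le\Big(\prod_{j=1}^lCK_{m_j}\Big)\,\|f\|_q^{1-\theta}\|\hat f\|_q^\theta.
\]
\end{proposition}
\begin{proof}
Put $s_j=\alpha m_j/2<m_j/2$ and $\mathbf s=(s_1,\ldots,s_l)$. Then $\sigma(q)=\mathbf s$ and $\sigma(p)=(1-2\theta)\mathbf s$. For $|\re z_j|\le s_j$, define the windowed Mellin transform
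\[
V_z(u,x_0)=\int_{\R^l}F_f(v,x_0)\,e^{z\cdot v}\,e^{-|v-u|^2/2}\,dv.
\]
It is analytic in $z$, and it is bounded uniformly in $z$, $u$ and $x_0$. If $N$ denotes the standard Gaussian density on $\R^l$, then
\begin{equation}\label{eq:V}
V_z(u,x_0)=\int_{\R^l}M_f(z+iw,x_0)\,N(w)\,e^{-iw\cdot u}\,dw.
\end{equation}
All norms of $V_z$ are taken on $\R^l\times\R^n$.

Let $t\in\R^l$. By Young's inequality and \eqref{eq:norm},
\begin{equation}\label{eq:near}
\|V_{\mathbf s+it}\|_q\le(2\pi)^{l/2}\,\omega^{-1/q}\|f\|_q.
\end{equation}

Next we take $z=-\mathbf s+it$. By \eqref{eq:fe} and \eqref{eq:V},
\[
V_{-\mathbf s+it}(u,x_0)=\iint\mu(w)\,M_{\hat f}(\mathbf s-it-iw,\xi_0)\,e^{-iw\cdot u+2\pi i x_0\cdot\xi_0}\,dw\,d\xi_0,
\]
where $\mu(w)=N(w)/\prod_jG_{m_j}(s_j-it_j-iw_j)$. We apply the Hausdorff-Young inequality in $(w,\xi_0)$, then H\"older's inequality in $w$ with $1/q=\alpha+1/q'$, and then the Hausdorff-Young inequality on $\R^l$ for each fixed $\xi_0$. This gives
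\begin{align*}
\|V_{-\mathbf s+it}\|_{q'}
&\le(2\pi)^{l/q'}\|\mu\|_{1/\alpha}\Big(\int\|M_{\hat f}(\mathbf s-i\,\cdot\,,\xi_0)\|_{q'}^q\,d\xi_0\Big)^{1/q}\\
&\le(2\pi)^{2l/q'}\|\mu\|_{1/\alpha}\,\omega^{-1/q}\|\hat f\|_q.
\end{align*}
The function $\mu$ is a product of functions of one variable, and $L$ is even. So Lemma \ref{lem:gamma}(1) yields
\begin{equation}\label{eq:far}
\|V_{-\mathbf s+it}\|_{q'}\le\omega^{-1/q}\|\hat f\|_q\prod_{j=1}^lC\Big(\frac{m_j}{4\pi}\Big)^{-s_j}e^{-m_jL(t_j/2s_j)}.
\end{equation}

Now fix $t$. We interpolate along the complex line $z(\zeta)=(1-2\zeta)\mathbf s+it$. Let $h$ be a simple function with $\|h\|_{p'}=1$, and put
\[
h_\zeta=|h|^{p'((1-\zeta)/q'+\zeta/q)}\,\frac h{|h|},
\]
with $h_\zeta=0$ where $h=0$. Then $h_\theta=h$ and $\|h_{iy}\|_{q'}=\|h_{1+iy}\|_q=1$. The function $\zeta\mapsto\int V_{z(\zeta)}h_\zeta$ is bounded and analytic on the strip $0\le\re\zeta\le1$. Hence the logarithm of its modulus at $\theta$ is at most its boundary average for harmonic measure. Using H\"older's inequality on the boundary and taking the supremum over $h$, we obtain
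\[
\log\|V_{z(\theta)}\|_p\le\int\log\|V_{z(iy)}\|_q\,P_{1-\theta}(y)\,dy+\int\log\|V_{z(1+iy)}\|_{q'}\,P_\theta(y)\,dy.
\]
Since $z(1+iy)=-\mathbf s+i(t-2y\mathbf s)$, the bounds \eqref{eq:near} and \eqref{eq:far} give
\begin{equation}\label{eq:mid}
\|V_{\sigma(p)+it}\|_p\le\omega^{-1/q}\|f\|_q^{1-\theta}\|\hat f\|_q^\theta\prod_{j=1}^lC\Big(\frac{m_j}{4\pi}\Big)^{-s_j\theta}e^{-m_jL_\theta(t_j/2s_j)}.
\end{equation}

Finally, Fourier inversion at the point $v=u$ shows that
\[
F_f(u,x_0)\,e^{\sigma(p)\cdot u}=(2\pi)^{-l}\int_{\R^l}V_{\sigma(p)+it}(u,x_0)\,e^{-it\cdot u}\,dt.
\]
By \eqref{eq:norm} and Minkowski's inequality, $\|f\|_p\le\omega^{1/p}\int\|V_{\sigma(p)+it}\|_p\,dt$. We insert \eqref{eq:mid}. The integral factors over $j$, and $\omega^{1/p-1/q}=\prod_j\omega_{m_j}^{-\alpha\theta}$. This gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $q>1$, and write $\Lambda=\Lambda(\alpha,\theta)$. By Lemma \ref{lem:gamma}(2), there is $m_0$ such that $CK_m\le e^{-(\Lambda-\delta/2)m}$ for all $m\ge m_0$. Move the blocks of dimension less than $m_0$ into the variable $x_0$. After this, $n\le m_0\kappa d$, and the constant in Proposition \ref{prop:product} is at most $e^{-(\Lambda-\delta/2)(d-n)}$. It suffices to choose $\kappa$ with $m_0\kappa|\Lambda|\le\delta/2$.

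Now let $q=1$, so that $\alpha=1$ and $\theta=1-1/p$. Take $1<r<p$, and let $\alpha_r,\theta_r$ be the parameters of the pair $(r,p)$. Since $\|f\|_\infty\le\|\hat f\|_1$ and $\|\hat f\|_\infty\le\|f\|_1$, we have
\[
\|f\|_r\le\|f\|_1^{1/r}\|\hat f\|_1^{1/r'},\qquad\|\hat f\|_r\le\|\hat f\|_1^{1/r}\|f\|_1^{1/r'}.
\]
As $(1-\theta_r)/r+\theta_r/r'=1/p=1-\theta$, it follows that
\[
\|f\|_r^{1-\theta_r}\|\hat f\|_r^{\theta_r}\le\|f\|_1^{1-\theta}\|\hat f\|_1^\theta.
\]
Choose $r$ so close to $1$ that $\Lambda(\alpha_r,\theta_r)\ge\Lambda(1,\theta)-\delta/2$, and apply the first case with $\delta/2$.
\end{proof}

\subsection{Near extremizers}\label{subsec:ext}

One family of functions will show that all our constants are sharp. Let $W(x)=\omega_d|x|^d/d$ be the volume of the ball of radius $|x|$. The map $W$ carries Lebesgue measure on $\R^d$ to Lebesgue measure on $(0,\infty)$. So for $1\le r\le2$ and $\beta>2/r-1$, H\"older's inequality gives
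\begin{equation}\label{eq:tail}
\|f1_{\{W>T\}}\|_r\le C_{r,\beta}\,T^{\frac1r-\frac{1+\beta}2}\,\|W^{\beta/2}f\|_2,\qquad T>0,
\end{equation}
with a constant that does not depend on $d$.

\begin{proposition}\label{prop:ext}
Let $1\le p\le2$ and $\beta>2/p-1$. Define $\vartheta\in(0,1/2]$ by $\beta\vartheta=(1+\beta)/2-1/p$. There are non-zero radial Schwartz functions $f_d=\hat f_d$ on $\R^d$ and numbers $T_d$ such that
\[
\|W^{\beta/2}f_d\|_2\le T_d^{\beta\vartheta}\,\|f_d\|_p,\qquad\log T_d=\frac{\Lambda(\beta,\vartheta)}{\beta\vartheta}\,d+O(\log d).
\]
\end{proposition}
\begin{proof}
Put $b=\beta d/2$ and $\Phi(z)=\log\Gamma(d/4+z/2)-\frac z2\log\pi$. The function $t\mapsto\re\Phi(b+it)$ is continuous, even and $O(1+|t|)$. Take it as boundary data on both sides of the strip $|\re z|<b$. Its Poisson integral is continuous up to the boundary and is $O(1+|\im z|)$. Write this Poisson integral as $\re E$, where $E$ is analytic and $E(0)$ is real. The functions $E(z)$ and $E(-z)$ have the same real part and agree at $0$, so $E$ is even. Define
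\[
M(z)=\exp\big(\Phi(z)-E(z)+z^2/d^2\big),\qquad 0\le\re z<b.
\]
For fixed $d$, this function has Gaussian decay in $\im z$, uniformly in $\re z$.

Let $f$ be the radial function with $F_f(u)=\frac1{2\pi}\int M(it)e^{-itu}\,dt$. By shifting the contour, we see that $M(\sigma+i\,\cdot)$ is the Fourier transform of $F_fe^{\sigma u}$ for $0\le\sigma<b$. Hence
\[
\big\||x|^\sigma f\big\|_2^2=\frac{\omega_d}{2\pi}\int|M(\sigma+it)|^2\,dt.
\]
As $\sigma\to b$, the modulus $|M(\sigma+it)|$ tends to $e^{\beta^2/4-t^2/d^2}$. By Fatou's lemma on the left and dominated convergence on the right,
\begin{equation}\label{eq:up}
\|W^{\beta/2}f\|_2\le d^{O(1)}\,\omega_d^{(1+\beta)/2}.
\end{equation}
In particular $f\in L^p$ by \eqref{eq:tail}. Since $E$ is even, $M(it)=G_d(it)M(-it)$. On the imaginary axis, \eqref{eq:fe} extends by density to all radial functions in $L^2$. So $\hat f=f$.

It remains to bound $\|f\|_p$ from below. Let $a=2/p-1=\beta(1-2\vartheta)$ and $\sigma=ad/2$. The Hausdorff-Young inequality and \eqref{eq:norm} give
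\[
\|f\|_p\ge(2\pi)^{-1/p'}\omega_d^{1/p}\min_{|t|\le1}|M(\sigma+it)|.
\]
By the definition of $E$,
\[
\re E(\sigma+it)=\int\re\Phi(b+it+2iby)\,\big(P_\vartheta(y)+P_{1-\vartheta}(y)\big)\,dy.
\]
Stirling's formula gives, uniformly for $\re w\ge0$,
\[
\re\Phi\Big(\frac{dw}2\Big)=\frac d4\Big(\re\varphi(1+w)+\log\frac d4+\re w\,\log\frac d{4\pi}\Big)+O\big(\log(d(2+|w|))\big).
\]
The function $\re\varphi$ is Lipschitz in the vertical direction, with constant $\pi/2$. Comparing with \eqref{eq:Lambda} and using \eqref{eq:omega}, we find for $|t|\le1$ that
\begin{align*}
\log|M(\sigma+it)|&=-d\Lambda(\beta,\vartheta)+\frac{d\beta\vartheta}2\Big(\log\frac e2-\log\frac d{4\pi}\Big)+O(\log d)\\
&=-d\Lambda(\beta,\vartheta)+\beta\vartheta\log\omega_d+O(\log d).
\end{align*}
Thus $\|f\|_p\ge d^{-O(1)}\omega_d^{(1+\beta)/2}e^{-d\Lambda(\beta,\vartheta)}$. Together with \eqref{eq:up}, this is the required inequality for $f$.

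The regularizations of $f$ from Remark \ref{rem:reg} are radial, self-dual Schwartz functions. They converge to $f$ in $L^2((1+W)^\beta dx)$, and hence in $L^p$. We take $f_d$ to be one of them that is close enough to $f$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $p,q,\theta$ be as in Theorem \ref{thm:main}, and let $\delta>0$. For all large $d$, there is a non-zero radial Schwartz function $f=\hat f$ on $\R^d$ with
\[
\|f\|_p\ge e^{-(\Lambda(\alpha,\theta)+\delta)d}\,\|f\|_q.
\]
\end{theorem}
\begin{proof}
Take $\beta>\alpha$ in Proposition \ref{prop:ext}. Using H\"older's inequality on $\{W\le T_d\}$ and \eqref{eq:tail} on its complement, we obtain
\[
\|f_d\|_q\le(1+C_{q,\beta})\,T_d^{1/q-1/p}\|f_d\|_p=(1+C_{q,\beta})\,T_d^{\alpha\theta}\|f_d\|_p.
\]
As $\beta\to\alpha$ we have $\vartheta\to\theta$, so $\alpha\theta\Lambda(\beta,\vartheta)/(\beta\vartheta)\to\Lambda(\alpha,\theta)$. It suffices to fix $\beta$ close to $\alpha$.
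\end{proof}

\subsection{The smooth support uncertainty principle}\label{subsec:supp}

\begin{theorem}\label{thm:support}
Let $1\le q<2$, $\epsilon,\eta\in(0,1)$ and $\delta>0$.
\begin{enumerate}
\item There is $\kappa>0$ such that every non-zero Schwartz function $f$ on $\R^d$ of block rank at most $\kappa d$ satisfies
\[
\cS^q_\epsilon(f)\,\cS^q_\eta(\hat f)\ge\gamma_q^d\,e^{-\delta d}.
\]
\item For all large $d$, some radial Schwartz function satisfies
\[
\cS^q_\epsilon(f)\,\cS^q_\eta(\hat f)\le\gamma_q^d\,e^{\delta d}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq:L2}, we can fix $p>q$ so close to $q$ that $2\Lambda(\alpha,\theta)/(\alpha\theta)\ge\log\gamma_q-\delta/3$. Apply \eqref{eq:WW} with $\alpha\theta\delta/6$ in place of $\delta$. For small $\kappa$, we get
\begin{equation}\label{eq:ratio}
\Big(\frac{\|f\|_q\|\hat f\|_q}{\|f\|_p\|\hat f\|_p}\Big)^{1/(\alpha\theta)}\ge\gamma_q^d\,e^{-2\delta d/3}.
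\end{equation}
The block rank is at least $1$, so $d\ge1/\kappa$. After decreasing $\kappa$, we may therefore assume that $((1-\epsilon)(1-\eta))^{1/(\alpha\theta)}\ge e^{-\delta d/3}$. Now apply Lemma \ref{lem:holder}.

(2) Take $p=q$ and $\beta>\alpha$ in Proposition \ref{prop:ext}. As $\beta\to\alpha$ we have $\vartheta\to0$. By \eqref{eq:L2}, we can fix $\beta$ so that $T_d^2\le\gamma_q^de^{\delta d/2}$ for all large $d$. By \eqref{eq:tail},
\begin{equation}\label{eq:conc}
\|f_d1_{\{W>\lambda T_d\}}\|_q\le C_{q,\beta}\,\lambda^{-\beta\vartheta}\|f_d\|_q,\qquad\lambda>0.
\end{equation}
Choose $\lambda$, independently of $d$, with $C_{q,\beta}\lambda^{-\beta\vartheta}\le\min(\epsilon,\eta)$. Since $\hat f_d=f_d$, both smooth supports are at most $\lambda T_d$.
\end{proof}

The case $q=1$ has a consequence for packings. The Delsarte constant $D(\Omega)$ of a measurable set $\Omega\subset\R^d$ is the supremum of $\hat f(0)$ over the real, continuous, integrable functions $f$ with
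\[
\hat f\ge0,\qquad f(0)=1,\qquad f\le0\text{ outside }\Omega.
\]
For a convex body $K=-K$, the Cohn-Elkies bound \cite{CE} on the density of packings by translates of $K$ is $\mathrm{LP}(K)=|K|/D(2K)$. For the ball it equals $(e/2\pi)^{d/2}e^{o(d)}$ by \cite{OAI}.

\begin{corollary}\label{cor:LP}
For every $\delta>0$ there is $\kappa>0$ such that
\[
D(\Omega)\le\Big(\frac\pi{2e}\Big)^{d/2}e^{\delta d}\,|\Omega|
\]
for every measurable set $\Omega\subset\R^d$ of block rank at most $\kappa d$. In particular, every convex body $K=-K$ of block rank at most $\kappa d$ satisfies
\[
\mathrm{LP}(K)\ge\Big(\frac e{2\pi}\Big)^{d/2}e^{-\delta d}.
\]
\end{corollary}
\begin{proof}
Let $f$ be admissible. Averaging over the product of orthogonal groups that preserves $\Omega$, we may assume that $f$ has block rank at most $\kappa d$. Since $f$ is continuous and $\hat f\ge0$, we have $\|\hat f\|_1=f(0)=1$. By Remark \ref{rem:reg}, Theorem \ref{thm:main} with $q=1$ applies to $f$. We use it with $\delta\theta/3$ in place of $\delta$. Since $\int f\ge0$ and $f\le0$ outside $\Omega$,
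\[
\|f\|_1\le2\int_\Omega|f|\le2|\Omega|^\theta\|f\|_p\le2|\Omega|^\theta e^{-(\Lambda(1,\theta)-\delta\theta/3)d}\,\|f\|_1^{1-\theta}.
\]
Hence $\hat f(0)\le\|f\|_1\le2^{1/\theta}e^{-d\Lambda(1,\theta)/\theta+\delta d/3}|\Omega|$. By \eqref{eq:L2}, $\Lambda(1,\theta)/\theta\to\frac12\log(2e/\pi)$ as $\theta\to0$. We first fix $\theta$ small, and then take $\kappa$ small enough to absorb the factor $2^{1/\theta}$.
\end{proof}

\begin{remark}
With Proposition \ref{prop:basic} in place of Theorem \ref{thm:main}, the same argument gives $\mathrm{LP}(K)\ge\frac14(e/8)^{d/2}$ for every convex body $K=-K$.
\end{remark}

\subsection{The Hirschman-Beckner uncertainty principle}\label{subsec:ent}

\begin{theorem}\label{thm:entropy}
Let $1\le q<2$ and $\delta>0$.
\begin{enumerate}
\item There is $\kappa>0$ such that every non-zero Schwartz function $f$ on $\R^d$ of block rank at most $\kappa d$ satisfies
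\[
H_q(f)+H_q(\hat f)\ge d\,(\log\gamma_q-\delta).
\]
\item For all large $d$, some radial Schwartz function satisfies
\[
H_q(f)+H_q(\hat f)\le d\,(\log\gamma_q+\delta).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \eqref{eq:ratio} and Lemma \ref{lem:holder}.

For (2), take the functions $f_d$ in \eqref{eq:conc}, and let $\rho=|f_d|^q/\|f_d\|_q^q$. The function $T_d^{-1}(1+W/T_d)^{-2}$ is a probability density on $\R^d$. Relative entropy is non-negative, so
\[
H_q(f_d)\le\log T_d+2\int\rho\,\log(1+W/T_d).
\]
By \eqref{eq:conc}, the last integral is at most
\[
\int_0^\infty\min\big(1,\,C_{q,\beta}^q\lambda^{-q\beta\vartheta}\big)\,\frac{d\lambda}{1+\lambda},
\]
which is finite and independent of $d$. Since $\hat f_d=f_d$ and $T_d^2\le\gamma_q^de^{\delta d/2}$, the result follows.
\end{proof}

\begin{remark}
As $q\to2$, the constant $\gamma_q$ tends to Beckner's constant $e/2$. At $q=1$, Gaussians give $H_1(f)+H_1(\hat f)=d$, whereas $\log\gamma_1=\log(2e/\pi)=0.548\ldots$.
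\end{remark}

\section{A partial answer to a problem of Huang, Liu and Wu}\label{sec:answer}

Let $C_q(d,k)$ be the infimum of $\|f\|_q\|\hat f\|_q/\|f\|_2^2$ over the non-zero Schwartz functions on $\R^d$ of block rank at most $k$. Thus $C_q(d,d)=C_q(d)$, and the problem in \cite{HLW} asks for $C_q(1)$. A real Gaussian gives the value $g_q^d$, where $g_q=\sqrt2\,q^{-1/q}$.

\begin{theorem}\label{thm:answer}
Let $1\le q<2$.
\begin{enumerate}
\item If $1\le k_d=o(d)$, then $C_q(d,k_d)^{1/d}\to c_q$.
\item The limit $\lambda_q=\lim_d C_q(d)^{1/d}$ exists, and
\[
e^{-\alpha^3/6}c_q\le(e/2)^{\alpha/2}\le\lambda_q\le c_q<g_q.
\]
In particular, Gaussians miss $C_q(d)$ by a factor that is exponential in $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is the case $p=2$, $\theta=1/2$ of Theorems \ref{thm:main} and \ref{thm:sharp}, together with \eqref{eq:L2}.

Taking tensor products gives $C_q(d+d')\le C_q(d)C_q(d')$, so $\lambda_q$ exists. It lies between $(e/2)^{\alpha/2}$ and $c_q$ by Proposition \ref{prop:basic} and part (1). Since $1-x^{-1}\tanh x\le x^2/3$, the integral in \eqref{eq:cq} is at most $\alpha^2/3$. This gives the first inequality. Finally,
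\[
\log g_q=\frac\alpha2\log\frac e2+\frac\alpha2\int_0^1\log(1+\alpha t)\,dt.
\]
The last integral is at least $\frac12\alpha\log2$, which exceeds $\alpha^2/3$. So $c_q<g_q$.
\end{proof}

\begin{example}
For $q=1$ we have $c_1=e^{2\mathrm G/\pi}/\sqrt2$, where $\mathrm G$ is Catalan's constant. Theorem \ref{thm:answer} gives
\[
1.165\ldots\le\lambda_1\le c_1=1.266\ldots<g_1=1.414\ldots.
\]
\end{example}

In the proof of Proposition \ref{prop:product}, the whole gain comes from the radial blocks, and the variable $x_0$ contributes nothing. A new idea therefore seems necessary for the following question.

\begin{problem}
Does Theorem \ref{thm:main} hold with no assumption on the block rank? In particular, is $\lambda_q=c_q$, and does $H_1(f)+H_1(\hat f)\ge d\log(2e/\pi)$ hold for every non-zero Schwartz function on $\R^d$?
\end{problem}

\appendix
\section{The function $\Lambda(\beta,\theta)$}\label{app}

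We prove \eqref{eq:L1} and \eqref{eq:L2}, and we evaluate $c_1$. Let $0<\alpha\le1$.

\begin{proof}[Proof of \eqref{eq:L1}]
The function $\re\varphi(1+\alpha-2\alpha\zeta)$ is harmonic in the strip $0<\re\zeta<1$. It is continuous and of polynomial growth on the closed strip. Hence
\[
\varphi(1+\alpha-2\alpha\theta)=\int\re\varphi(1+\alpha+2i\alpha y)P_{1-\theta}\,dy+\int\re\varphi(1-\alpha+2i\alpha y)P_\theta\,dy.
\]
Substitute this into \eqref{eq:Lambda}, and use $\varphi'=\log$.
\end{proof}

We shall use Frullani's formula $\log w=\int_0^\infty(e^{-t}-e^{-wt})\,dt/t$ for $\re w>0$, and the Fourier transforms
\[
\int\frac{e^{-ity}\,dy}{\cosh\pi y}=\frac1{\cosh(t/2)},\qquad
\frac\pi4\int\frac{e^{-ity}\,dy}{\cosh^2(\pi y/2)}=\frac t{\sinh t}.
\]

\begin{proof}[Proof of \eqref{eq:L2}]
We have $2P_{1/2}(y)=1/\cosh\pi y$. Let $Y$ be a random variable with this density, and let $U$ be independent of $Y$ and uniform on $[-1,1]$. By \eqref{eq:L1},
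\[
2\Lambda(\alpha,\tfrac12)=\frac\alpha2\log\frac e2+\frac\alpha2\,\mathbb E\log|1+\alpha(U+2iY)|.
\]
Since $\mathbb Ee^{-\alpha t(U+2iY)}=\tanh(\alpha t)/(\alpha t)$, Frullani's formula gives \eqref{eq:cq}.

For the limit, put $Q_\beta(y)=\re\varphi(1+\beta+2i\beta y)-\varphi(1+\beta)$. Then
\[
\frac{\Lambda(\beta,\theta)}\theta=\frac\beta2\log\frac e2+\frac{\varphi(1+\beta)-\varphi(1+\beta-2\beta\theta)}{4\theta}+\frac14\int Q_\beta\,\frac{P_\theta+P_{1-\theta}}\theta\,dy.
\]
Taylor's formula gives $|Q_\beta(y)|\le2\beta^2y^2$, and $(P_\theta+P_{1-\theta})/\theta\le\pi/(\cosh\pi y-1)$. By dominated convergence, the right side has a limit as $(\beta,\theta)\to(\alpha,0)$. So we may compute this limit along $\beta=\alpha$, where \eqref{eq:L1} applies.

We have $P_\theta(y)/\theta\to\frac\pi4\cosh^{-2}(\pi y/2)$, with the majorant $\pi/(2\cosh\pi y)$. For $x>0$, Frullani's formula and Gauss's integral for $\psi$ give
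\[
\frac\pi4\int\frac{\log|x+iy/2|}{\cosh^2(\pi y/2)}\,dy=\int_0^\infty\Big(\frac{e^{-t}}t-\frac{e^{-xt}}{2\sinh(t/2)}\Big)dt=\psi\Big(x+\frac12\Big).
\]
Therefore
\[
\lim_{\theta\to0}\frac{\Lambda(\alpha,\theta)}\theta=\frac\alpha2\log\frac e2+\frac14\int_{1-\alpha}^{1+\alpha}\Big(\log4\alpha+\psi\Big(\frac v{4\alpha}+\frac12\Big)\Big)dv=\frac\alpha2\log\gamma_q.\qedhere
\]
\end{proof}

Finally, let $\alpha=1$. Then $2\log c_1=1+\int_0^1\mathbb E\log|v+iY|\,dv$. For $v>0$ we have
\[
\mathbb E\log|v+iY|=\log2+2\log\frac{\Gamma(v/2+3/4)}{\Gamma(v/2+1/4)}.
\]
Indeed, both sides have derivative $\int_0^\infty e^{-vt}\,dt/\cosh(t/2)$, and both equal $\log v+o(1)$ as $v\to\infty$. Raabe's formula and the reflection formula give
\[
\int_{1/4}^{5/4}\log\Gamma=\frac12\log\pi-\frac14,\qquad
\int_{1/4}^{3/4}\log\Gamma=\frac14\log2\pi-\frac{\mathrm G}{2\pi}.
\]
It follows that $2\log c_1=4\mathrm G/\pi-\log2$.

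\end{document}
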